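\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}
\title{The Birthday Limit: An optimal bound for photon counting with on-off detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon numbers are commonly measured by spreading a pulse evenly over $N$ on-off detectors.
Such a multiplexer miscounts whenever two photons meet in one detector, so that resolving up to $M$ photons with error probability $\varepsilon$ takes about $M^2/(2\varepsilon)$ detectors.
In this work, we prove that squeezing, displacement, homodyne detection and feed-forward cannot lower this cost to leading order.
Every adaptive Gaussian network needs $(1-o(1))M^2/(2\varepsilon)$ on-off detections for large $M$ and small $\varepsilon$, and the balanced multiplexer is therefore optimal, including the constant.
With far fewer detectors, the probability of a correct count falls to $O([(N+1)/M^2]^{1/6})$.
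A two-step homodyne scheme shows that this exponent cannot be raised.
The same method limits the fidelity of heralded Fock states and is asymptotically exact for single photons.
\end{abstract}

\maketitle

Much of photonic quantum technology depends on knowing how many photons a single pulse contains.
This information heralds nonclassical states and signals the success of linear-optical gates~\cite{KLM}.
The most widespread detectors, however, only distinguish vacuum from light~\cite{Hadfield}.

The established remedy is multiplexing, in which the pulse is divided among many on-off detectors and the clicks are counted~\cite{Paul,Achilles,Sperling}.
Heilmann {\it et al.} integrated this divide-and-conquer scheme on a chip and noted that it separates two photons with probability $1-1/N$~\cite{Heilmann}.
Its performance is now well understood~\cite{KokBraunstein,Miatto}.
The size of the array must grow quadratically with the photon number~\cite{Jonsson}, and errors in the photon-number moments decrease as $1/N$~\cite{Zhao}.
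Adaptive storage loops extend the dynamic range~\cite{Sullivan}, and benchmarks of single-shot resolution are available~\cite{Provaznik,Pauwels}.
The scaling laws just quoted concern passive splitters with vacuum in the unused ports, where photons behave like balls thrown into bins.
Beyond this setting, Kok ruled out \emph{perfect} resolution with linear optics and auxiliary photons~\cite{Kok}, without giving a rate.

Yet a laboratory offers more than passive splitters.
Squeezing in front of the detectors improves Bell measurements~\cite{Zaidi}, and feed-forward improves phase measurements~\cite{Armen}.
Together with on-off detectors, these tools can also herald ancilla photons and let them interfere with the signal.
One may thus ask whether some network of this kind escapes the birthday collisions of the multiplexer.
To our knowledge, no quantitative limit on such networks has been published.

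In this work, we determine their minimal number of detectors, with the exact leading constant.
The bound holds for arbitrary squeezing, arbitrarily many modes and arbitrary feed-forward.
It turns the collision estimate for one device into a limit on all of them.

Let us begin by specifying the devices.
A \emph{Gaussian network} acts on one signal mode and finitely many vacuum modes in finitely many steps.
Each step applies a Gaussian unitary, and then measures and removes one mode, either by homodyne detection or with an ideal on-off detector.
Every choice may depend measurably on all earlier outcomes.
At most $N$ on-off detections occur in any run, and a reused detector counts once per use.
At the end, the network announces an integer.
By the usual dilations~\cite{Weedbrook}, this model includes mixed Gaussian ancillas, Gaussian channels, heterodyne detection, discarding and random choices, and hence also losses and dark counts.

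We write $P(n|m)$ for the probability of the answer $n$ when the signal is the Fock state $|m\rangle$.
Let $N_{\min}(M,\varepsilon)$ be the least $N$ for which some Gaussian network achieves $P(m|m)\geq1-\varepsilon$ for all $0\leq m\leq M$.
A balanced multiplexer errs only if one of the $\binom m2$ photon pairs collides, so
\begin{align}\label{eq:upper}
N_{\min}(M,\varepsilon)\leq\left\lceil\frac{M(M-1)}{2\varepsilon}\right\rceil .
\end{align}
Our main result is the converse, in which $x_+=\max(x,0)$.

{\bf Theorem 1.}
{\it For all $M\geq2$ and $0<\varepsilon<1$,}
\begin{align}
N_{\min}&\geq\frac{M^2}{2\varepsilon}\Big(1-\frac{4}{\sqrt M}-5\varepsilon\Big)_+^2,\label{eq:main}\\
N_{\min}&\geq\frac{M(M-1)}{48\,\varepsilon}\,(1-24\varepsilon)_+^2.\label{eq:small}
\end{align}
{\it In particular, $2\varepsilon N_{\min}/M^2\to1$ whenever $M\to\infty$ and $\varepsilon\to0$.}

For example, counting up to $100$ photons with $1\%$ error requires more than $1.5\cdot10^5$ detections in any Gaussian network, while $4.95\cdot10^5$ suffice in the multiplexer.
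Equation~\eqref{eq:small} shows that the order $M^2/\varepsilon$ is already correct for $M=2$ when $\varepsilon\leq1/48$.

The theorem follows from a trade-off between errors and the response to false clicks.
Imagine that the $j$th on-off detection is tampered with, so that the mode is discarded and a click is always reported.
Call the resulting answer probabilities $P_j(n|m)$, and set
\begin{align}\label{eq:d}
d(n|m)=\sum_{j=1}^NP_j(n|m),\qquad\sum_nd(n|m)=N.
\end{align}
In Appendix~\ref{app:Methods} we prove that, for every $n\geq1$,
\begin{align}\label{eq:key}
&P(n|n)-3\!\!\sum_{m=n-2,\,n\pm1}\!\!P(n|m)-\tfrac12P(n|n+2)\nonumber\\
&\qquad\leq\frac{\sqrt{2D_nE_n}+E_n}{\sqrt{n(n+1)}},
\end{align}
where $P(n|{-1})=0$ and
\begin{align*}
D_n=\sum_{|m-n|\leq1}d(n|m),\qquad E_n=\sum_{m=n\pm1}P(n|m).
\end{align*}
A large balanced multiplexer has $D_n\approx N$ and $E_n\approx n(n+1)/(2N)$, and so saturates Eq.~\eqref{eq:key} as $N\to\infty$.

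To obtain Eq.~\eqref{eq:main}, we may assume that its bracket is positive, so that $M>16$.
Put $K=\lceil2\sqrt M\rceil$ and $L=M-K+3$, and sum Eq.~\eqref{eq:key} over $L\leq n\leq M-2$.
Only the $K$ inputs $M-K<m\leq M$ occur, and their error probabilities add up to at most $K\varepsilon$.
Hence $\sum_nE_n\leq K\varepsilon$, while $\sum_nD_n\leq KN$ by Eq.~\eqref{eq:d}.
The Cauchy--Schwarz inequality gives
\begin{align*}
K-4-4K\varepsilon\leq\frac{K\sqrt{2N\varepsilon}+K\varepsilon}{L}.
\end{align*}
Thus $\sqrt{2N\varepsilon}\geq L(1-4/K-5\varepsilon)$, and $L\geq M-2\sqrt M$ yields Eq.~\eqref{eq:main}.
For Eq.~\eqref{eq:small}, take the single value $n=M-1$.
The left-hand side of Eq.~\eqref{eq:key} is then at least $\frac12-10\varepsilon$, while $D_n\leq3N$ and $E_n\leq2\varepsilon$.
This gives $\sqrt{12N\varepsilon}\geq\sqrt{M(M-1)}\,(\frac12-12\varepsilon)$ and completes the proof.

Next, we consider networks with too few detectors.
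Let $\bar P_M$ be the average of $P(n|n)$ over the integers $M/2\leq n\leq M$.

{\bf Theorem 2.}
{\it There is an absolute constant $C$ such that, for $M\geq2$ and $N\geq0$, every Gaussian network obeys}
\begin{align}\label{eq:strong}
\bar P_M\leq C\left(\frac{N+1}{M^2}\right)^{1/6}.
\end{align}
{\it For all large $M$, some Gaussian network with $N=0$ achieves $\bar P_M\geq M^{-1/3}/17$.}

The proof is given in Appendix~\ref{app:High}.
Any fixed success probability, however small, therefore requires of order $M^2$ detections for large $M$.
The second statement shows that $1/6$ cannot be replaced by a larger exponent.
It also shows that Gaussian processing does help when detectors are scarce.
The click number of a balanced multiplexer takes only $N+1$ values, so that $\bar P_M\leq2(N+1)/M$, and the homodyne network is better for $N\ll M^{2/3}$.

Finally, the same inequality applies to heralded sources.
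Suppose that a Gaussian network has no input, leaves one mode unmeasured, and accepts with probability $p>0$.
If the accepted state has fidelity $1-\delta$ with $|n\rangle$, $n\geq1$, then
\begin{align}\label{eq:herald}
\delta\geq p\,\frac{n(n+1)}{2N}\,(1-5\delta)_+^2
\end{align}
(see the end of Appendix~\ref{app:Methods}).
For $n=1$, an array of $N$ switched two-mode squeezers~\cite{Migdall}, each clicking with probability $\delta$, has infidelity $\delta$ and $p=1-(1-\delta)^N$.
It attains Eq.~\eqref{eq:herald} as $N\delta\to0$.
The rate--fidelity trade-off known for down-conversion sources~\cite{Christ} thus persists in every Gaussian network with on-off heralding.

In conclusion, we have shown that the balanced multiplexer is asymptotically the most economical photon counter that can be built from Gaussian optics and on-off detectors.
Its quadratic cost can only be avoided with another resource, such as externally supplied non-Gaussian light or detectors with intrinsic number resolution.
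Our bounds concern single pulses, and do not restrict the estimation of photon statistics from many repetitions~\cite{Fiurasek}.
We have not determined the optimal constant at fixed $M$, nor whether Eq.~\eqref{eq:strong} is attained for $1\ll N\ll M^2$.

\appendix

\section{Methods}\label{app:Methods}

The proof combines an algebraic identity for Gaussian operators with a fictitious measurement of the light absorbed in the detectors.
The identity expresses the familiar invariance of two copies of a Gaussian state under a beam splitter (cf.~\cite{Wolf}).
The use of a gradual measurement to control correlations is borrowed from stochastic localization~\cite{Eldan} and quantum filtering~\cite{WisemanMilburn}.

\subsection{Records \& Gaussian operators}

Let $s$ be the record of all outcomes.
We write $\int ds$ for summation over click patterns and integration over homodyne values.
We may assume that every mode is eventually measured.
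Once $s$ is fixed, so are all unitaries.
Let $S$ be the set of detections that clicked, with mode operators $a_j$, and let $b$ be the signal mode operator.

Composing the vacuum ancillas, the unitaries, the homodyne bras and the vacuum bras of the silent detectors gives an operator $T=T_s$ from the signal to the modes in $S$.
The record has probability density $\langle m|\Pi_s|m\rangle$, where
\begin{align*}
\Pi_s=T^\dagger\pi^{\otimes S}T,\qquad\pi=1-|0\rangle\langle0|.
\end{align*}
All constituents of $T$ preserve the Gaussian form.
Hence $Te^{\zeta b^\dagger}|0\rangle$ is a normalizable vector equal to a constant times
\begin{align*}
\exp\big[\tfrac12a^\dagger\!\cdot\!Aa^\dagger+(\gamma+\zeta\ell)\!\cdot\!a^\dagger+\tfrac12A_0\zeta^2+\gamma_0\zeta\big]|0\rangle,
\end{align*}
with a complex symmetric matrix $A$.
Applying $a_j$ or $\partial_\zeta$ gives the standard recurrences (cf.~\cite{Quesada})
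\begin{align}\label{eq:rec}
a_jT&=\sum_lA_{jl}a_l^\dagger T+\gamma_jT+\ell_jTb,\nonumber\\
Tb^\dagger&=\sum_j\ell_ja_j^\dagger T+\gamma_0T+A_0Tb.
\end{align}

Each $T|m\rangle$ is a polynomial in $a^\dagger$ applied to a normalizable Gaussian vector.
This class is closed under $a_j$, $a_j^\dagger$ and $e^{\bar z\cdot a}$, and its Fock coefficients decay exponentially, locally uniformly in $z$.
Operator identities below are meant as quadratic forms on this class, and all matrix elements are smooth in the parameters.

\subsection{Refinement of a click}

For one mode, $z\in\mathbb C$ and $0\leq t<1/2$, define
\begin{align*}
\pi_t=(1-t)^{a^\dagger a}-(-t)^{a^\dagger a},\qquad
\Lambda(z,t)=e^{za^\dagger}\pi_t\,e^{\bar za},
\end{align*}
with $0^0=1$.
The eigenvalues $\pi_t(k)$ vanish for $k=0$ and are positive for $k\geq1$.
Also, $\Lambda(0,0)=\pi$.

Let $\mathbb E$ denote the average over a centered circular complex Gaussian $z$ with $\mathbb E|z|^2=t$.
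Expanding the exponentials shows that, for any function $\theta$, the operator $\mathbb E[e^{za^\dagger}\theta(a^\dagger a)e^{\bar za}]$ is diagonal with eigenvalues
\begin{align}\label{eq:avg}
\sum_{i=0}^k\binom ki t^{k-i}\theta(i).
\end{align}
In particular, $\mathbb E\Lambda=\pi$, so $\Lambda$ is a measurement that refines the click.
(By phase covariance and Parseval's identity, averages of the positive forms used here can be computed on Fock states.)

With $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$, we have
\begin{align}\label{eq:der}
\bar\partial\Lambda=\Lambda a,\quad\partial\Lambda=a^\dagger\Lambda,\quad(\partial_t+\partial\bar\partial)\Lambda=0,
\end{align}
the last because $\partial_t\pi_t=-a^\dagger\pi_ta$.
Moreover, $\pi_t(k+1)=(1-t)\pi_t(k)+(-t)^k$ implies
\begin{align}\label{eq:comm}
\Lambda a^\dagger=\bar z\Lambda+(1-t)\partial\Lambda+e^{za^\dagger}a^\dagger(-t)^{a^\dagger a}e^{\bar za}.
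\end{align}
Write $\Lambda=G^\dagger G$ with $G=\pi_t^{1/2}e^{\bar za}$, and put
\begin{align*}
J=\begin{cases}
\pi_t^{-1/2}a^\dagger(-t)^{a^\dagger a}e^{\bar za},&t\leq1/3,\\
G\,(a^\dagger-\bar z/t),&t>1/3.
\end{cases}
\end{align*}
The inverse is only needed on the range of $a^\dagger$, where it exists.
In both cases
\begin{align}\label{eq:split}
\Lambda a^\dagger=G^\dagger J+c_t\,\partial\Lambda+c'\Lambda,
\end{align}
with a scalar $c'$ and $0\leq c_t\leq1$.
This is Eq.~\eqref{eq:comm} for $t\leq1/3$, and it holds trivially with $c_t=0$ for $t>1/3$.

{\bf Lemma 1.}
{\it The operators $B_t=\mathbb E[J^\dagger J]$ satisfy $2\int_0^{1/2}B_t\,dt\leq1$.}

{\it Proof.}
Each $B_t$ is diagonal, with eigenvalues $B_t(k)$.
For $t\leq1/3$, these are given by Eq.~\eqref{eq:avg} with $\theta(i)=(i+1)t^{2i}/\pi_t(i+1)$.
Thus $B_t(0)=1$.
Set $u=t/(1-t)\leq1/2$.
Since
\begin{align*}
\pi_t(i+1)\geq(1-t)^{i-1}(1-2t)\geq\tfrac12(1-t)^i,
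\end{align*}
we have $\theta(i)\leq2(i+1)(tu)^i$.
Using $t+tu=u$, we find for $k\geq1$
\begin{align*}
B_t(k)\leq2u^k(1+kt)\leq2u(1+t)\leq4t.
\end{align*}

For $t>1/3$, Gaussian integration by parts and Eq.~\eqref{eq:der} give $\mathbb E[z\Lambda]=t\pi a$ and $\mathbb E[|z|^2\Lambda]=t\pi+t^2a^\dagger\pi a$.
Therefore
\begin{align*}
B_t=a\pi a^\dagger-2aa^\dagger\pi+\pi/t+a^\dagger\pi a.
\end{align*}
The eigenvalues are $1$ for $k=0$, $1/t-2$ for $k=1$, and $1/t-1$ for $k\geq2$.

Hence $\int_0^{1/2}B_t(0)\,dt=1/2$.
For $k\geq1$, the integral is at most $\frac29+\ln\frac32-\frac16<\frac12$. \hfill$\square$

\subsection{Amplitudes \& their fluctuations}

Fix $n\geq1$ and a record with $\langle n|\Pi_s|n\rangle>0$.
For $z\in\mathbb C^S$, set $\Lambda_S=\bigotimes_{j\in S}\Lambda(z_j,t)$ and
\begin{align*}
\Pi_{mm'}(z,t)=\langle m|T^\dagger\Lambda_ST|m'\rangle.
\end{align*}
This is a positive semidefinite matrix.
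Note that $\pi^{\otimes S}$ and $\prod_ja_j$ have the same kernel, which is preserved by $e^{\pm\bar z\cdot a}$.
Thus $\Pi_{nn}>0$ for all $z$ and $t$, and we may define
\begin{align*}
f_m&=\Pi_{nm}/\Pi_{nn},\\
v_{jm}&=\langle n|T^\dagger\big[(G^\dagger J)_j\otimes\Lambda_{S\setminus j}\big]T|m\rangle/\Pi_{nn}.
\end{align*}

Let $\mu_n$ be the measure on $(s,t,z)$ given by
\begin{align*}
\int F\,d\mu_n=\int ds\;2\int_0^{1/2}dt\;\mathbb E[\Pi_{nn}F].
\end{align*}
Here $s$ runs over the records with answer $n$ and $\langle n|\Pi_s|n\rangle>0$, and the $z_j$ are independent.
Its total mass is $P(n|n)$.

{\bf Lemma 2.}
{\it For every $m$,}
\begin{align}
\int|f_m|^2d\mu_n&\leq P(n|m),\label{eq:b1}\\
\int\sum_j|v_{jm}|^2d\mu_n&\leq d(n|m),\label{eq:b2}\\
\int\sum_j\big(|\partial_jf_m|^2+|\bar\partial_jf_m|^2\big)d\mu_n&\leq2P(n|m).\label{eq:b3}
\end{align}

{\it Proof.}
Equation~\eqref{eq:b1} follows from $\Pi_{nn}|f_m|^2\leq\Pi_{mm}$ and $\mathbb E\Lambda=\pi$.

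Similarly, the Cauchy--Schwarz inequality gives
\begin{align*}
\Pi_{nn}|v_{jm}|^2\leq\langle m|T^\dagger\big[(J^\dagger J)_j\otimes\Lambda_{S\setminus j}\big]T|m\rangle.
\end{align*}
By Lemma~1, the average over $z$ and $t$ is at most $\langle m|T^\dagger[1_j\otimes\pi^{\otimes(S\setminus j)}]T|m\rangle$.
This is the density of the record $s$ when the $j$th detection is forced to click.
The later choices of the network depend only on the record, so they are the same in both cases.
Integrating over $s$ and summing over $j$ proves Eq.~\eqref{eq:b2}.

For Eq.~\eqref{eq:b3}, consider $g=\Pi_{mm}-\Pi_{nn}|f_m|^2\geq0$.
By Eq.~\eqref{eq:der}, the operator $\mathcal L=\partial_t+\sum_j\partial_j\bar\partial_j$ annihilates $\Pi_{mm}$, $\Pi_{nn}$ and $\Pi_{nn}f_m$.
The product rule then gives
\begin{align*}
-\mathcal Lg=\Pi_{nn}\sum_j\big(|\partial_jf_m|^2+|\bar\partial_jf_m|^2\big)=:\rho\geq0.
\end{align*}
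Let $Z_t$ be complex Brownian motion in $\mathbb C^S$, started at $0$, with generator $\sum_j\partial_j\bar\partial_j$.
Its law at time $t$ is that of $z$.
By It\^o's formula, $g(Z_t,t)+\int_0^t\rho(Z_{t'},t')\,dt'$ is a nonnegative local martingale, and hence a supermartingale.
Letting $t\to1/2$, we obtain
\begin{align*}
\int_0^{1/2}\mathbb E\rho\;dt\leq g(0,0)\leq\langle m|\Pi_s|m\rangle.
\end{align*}
Integration over $s$ finishes the proof. \hfill$\square$

Equation~\eqref{eq:b3} carries no factor of $N$, although it sums over all detectors that clicked.

\subsection{Trade-off between errors \& false clicks}

Regard $f=(f_m)_{m\geq0}$ as a row vector, so that $(fb^\dagger)_m=\sqrt{m+1}f_{m+1}$ and $(fb)_m=\sqrt m\,f_{m-1}$.
Choose weights $w_m\geq0$ with $w_n=1$ and $\sum_mmw_m<\infty$, and let $\|x\|^2=\sum_mw_m|x_m|^2$.
The induced norm of an exterior product is the square root of its Gram determinant, and is at most the product of the norms of its factors.
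By Lemma~2, all norms below are finite $\mu_n$-almost everywhere.

{\bf Lemma 3.}
{\it With $D=\sum_mw_md(n|m)$ and $E=\sum_{m\neq n}w_mP(n|m)$,}
\begin{align}\label{eq:master}
\int\frac{\|f\wedge fb^\dagger\wedge fb\|}{\|f\|}\,d\mu_n\leq\sqrt{2DE}+E.
\end{align}

{\it Proof.}
Define the row vectors
\begin{align*}
\alpha_j=\frac{\langle n|T^\dagger\Lambda_Sa_j^\dagger T}{\Pi_{nn}},\qquad
\beta_j=\frac{\langle n|T^\dagger\Lambda_Sa_jT}{\Pi_{nn}}.
\end{align*}
Write $\equiv$ for equality up to a multiple of $f$.
Equation~\eqref{eq:rec} gives
\begin{align*}
\beta_j\equiv\sum_lA_{jl}\alpha_l+\ell_j\,fb,\qquad fb^\dagger\equiv\sum_j\ell_j\alpha_j+A_0\,fb.
\end{align*}
Since $A$ is symmetric, $\sum_{j,l}A_{jl}\,\alpha_j\wedge\alpha_l=0$, and so
\begin{align*}
f\wedge fb^\dagger\wedge fb=\sum_jf\wedge\alpha_j\wedge\beta_j.
\end{align*}
The parameters of the Gaussian operator have dropped out.

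By Eqs.~\eqref{eq:der} and~\eqref{eq:split}, $\beta_j\equiv\bar\partial_jf$ and $\alpha_j\equiv v_j+c_t\partial_jf$.
The integrand of Eq.~\eqref{eq:master} is therefore at most
\begin{align*}
\sum_j\Big[\|v_j\|\,\|\bar\partial_jf\|+\tfrac12\big(\|\partial_jf\|^2+\|\bar\partial_jf\|^2\big)\Big].
\end{align*}
Now apply the Cauchy--Schwarz inequality and Eqs.~\eqref{eq:b2} and~\eqref{eq:b3}.
The term $m=n$ is absent from $E$ because $f_n=1$ is constant. \hfill$\square$

To derive Eq.~\eqref{eq:key}, take $w_m=1$ for $|m-n|\leq1$ and $w_m=0$ otherwise.
Then $D=D_n$ and $E=E_n$.
Abbreviate $x=f_{n-1}$, $y=f_{n+1}$, $x'=f_{n-2}$ and $y'=f_{n+2}$, with $f_{-1}=0$.
Also put $F=|x|^2+|y|^2$ and $\omega=\sqrt{n(n+1)}$.
The norm of the exterior product is $|\Delta|$, where $\Delta$ is, up to a sign, a $3\times3$ determinant:
\begin{align*}
\Delta={}&\omega-(2n+1)xy-\sqrt{(n-1)(n+2)}\,x'y'\\
&+\sqrt{n(n+2)}\,x^2y'+\sqrt{n^2-1}\,x'y^2.
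\end{align*}
We claim that
\begin{align}\label{eq:point}
\frac{|\Delta|}{\omega\sqrt{1+F}}\geq1-3F-3|x'|^2-\tfrac12|y'|^2.
\end{align}
We may assume that the right-hand side is positive, so that $|x|,|x'|\leq1$.
After division by $\omega$, the last four terms of $\Delta$ are bounded in modulus by
\begin{gather*}
1.07F,\qquad3|x'|^2+\tfrac1{12}|y'|^2,\\
1.23\big(|x|^2+\tfrac14|y'|^2\big),\qquad|y|^2,
\end{gather*}
respectively.
Thus $|\Delta|/\omega\geq1-2.3F-3|x'|^2-0.4|y'|^2$.
Together with $(1+F)^{-1/2}\geq1-F/2$, this proves Eq.~\eqref{eq:point}.
Integrating it with Eqs.~\eqref{eq:b1} and~\eqref{eq:master} gives Eq.~\eqref{eq:key}.

For a heralding network, a record $s$ leaves a Gaussian vector $|\Gamma_s\rangle$ on the output mode and the modes in $S$.
Define $T|m\rangle=\langle m|\Gamma_s\rangle$, the partial inner product on the output mode.
This operator has the same Gaussian form as before, and the accepted records take the role of those with answer $n$.
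The proof applies verbatim, with $P(n|m)$ now the joint probability of acceptance and $m$ output photons, and likewise for $P_j(n|m)$.
We have $P(n|n)=p(1-\delta)$, $\sum_{m\neq n}P(n|m)=p\delta$ and $D_n\leq N$.
Equation~\eqref{eq:key} then gives $\omega p(1-4\delta)\leq\sqrt{2Np\delta}+p\delta$, which implies Eq.~\eqref{eq:herald}.

\section{High photon numbers}\label{app:High}

We first prove Eq.~\eqref{eq:strong}.
Quadratures are normalized to vacuum variance $1/2$.
For a unit vector $\chi$ of finite energy, let $\sigma_-$ and $\sigma_+$ be the smallest and largest standard deviations of a quadrature, and let $\nu=\sigma_-\sigma_+$.

{\bf Lemma 4.}
{\it There is an absolute constant $C_0$ such that $|\langle n|\chi\rangle|^6\leq C_0\nu/n$ for all $n\geq1$.}

{\it Proof.}
We use the classical estimate for normalized Hermite functions~\cite{Askey},
\begin{align*}
h_n(x)^2\leq C_1|r^2-x^2|^{-1/2},\qquad r^2=2n+1,
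\end{align*}
valid for all real $x$ with an absolute constant $C_1$.
Let a quadrature $X$ have mean $x_0$ and variance $\sigma^2$ in $\chi$, and put $H=1+(X-x_0)^2/\sigma^2$.
Then
\begin{align*}
|\langle n|\chi\rangle|^2&\leq\langle\chi|H|\chi\rangle\langle n|H^{-1}|n\rangle\\
&=2\int\frac{h_n(x)^2\,dx}{1+(x-x_0)^2/\sigma^2}.
\end{align*}
Since $|r^2-x^2|\geq r\,\big||x|-r\big|$, this is $O(\sqrt{\sigma/r})$ uniformly in $x_0$.
If $x_0=0$, it is even $O(\sigma/r)$.
Indeed, $h_n^2=O(1/r)$ for $|x|\leq r/2$, and elsewhere the denominator is at least $r/\sigma$.

Apply the first bound with $\sigma=\sigma_-$.
Apply the second to a quadrature of zero mean, which always exists and has $\sigma\leq\sigma_+$.
The square of the first bound times the second is $O(\nu/r^2)$. \hfill$\square$

Now use Lemma~3 with $w_m=q^{m-n}$ and $q=1-1/M$.
Put $R=\|f\|^2$, and define the unit vector $\chi$ by $\langle\chi|m\rangle=\sqrt{w_m/R}\,f_m$.
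It has finite energy almost everywhere by Eq.~\eqref{eq:b1}, and $|\langle n|\chi\rangle|^2=1/R$.
After weighting, $fb^\dagger$ and $fb$ become $\sqrt{R/q}\,\langle\chi|b^\dagger$ and $\sqrt{Rq}\,\langle\chi|b$.
The Gram determinant of $\chi$, $b\chi$ and $b^\dagger\chi$ equals $\nu^2-1/4$.
The integrand of Eq.~\eqref{eq:master} is therefore
\begin{align*}
R\sqrt{\nu^2-\tfrac14}\geq R\nu-\frac R2\geq\frac{n}{C_0R^2}-\frac R2,
\end{align*}
where the last step is Lemma~4.

Sum over $M/2\leq n\leq M$.
Because $q^{-n}\leq4$ and $\sum_mq^m=M$, we have
\begin{align*}
\sum_nD\leq4MN,\quad\sum_nE\leq4M,\quad\sum_n\int R\,d\mu_n\leq4M.
\end{align*}
It follows that $\sum_n\int R^{-2}d\mu_n\leq8C_0(\sqrt{2N}+\frac32)$.
H\"older's inequality, applied to $1=R^{2/3}R^{-2/3}$, now gives
\begin{align*}
\Big[\sum_nP(n|n)\Big]^3\leq(4M)^2\cdot8C_0\big(\sqrt{2N}+\tfrac32\big).
\end{align*}
The sum has at least $M/2$ terms, and Eq.~\eqref{eq:strong} follows.

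It remains to construct the network with $N=0$.
It first estimates a phase and then measures along it, as in adaptive homodyning~\cite{Armen}.
The resolution $M^{1/3}$ that it reaches is the scale known from amplitude-squeezed states~\cite{Bondurant}.

Tap a fraction $\tau=M^{-1/3}$ of the signal and heterodyne it, with outcome $\alpha$.
Then homodyne the remaining mode along the phase of $\alpha$, with outcome $x$.
Put
\begin{align*}
\lambda=|\alpha|\sqrt{\frac{2\tau}{1-\tau}},\quad y=x+\frac\lambda2,\quad\tilde n=\frac{y^2-\lambda^2/4-1}{2}.
\end{align*}
For the input $|n\rangle$, the state after heterodyning is proportional to $(b^\dagger+\lambda/\sqrt2)^n|0\rangle$ in the rotated frame.
Its wave function is proportional to $H_n(x+\lambda/2)e^{-x^2/2}$, with the Hermite polynomial $H_n$.
Given $\lambda$, the variable $y$ thus has density $h_n(y)^2e^{\lambda y}/\phi(\lambda)$, where
\begin{align*}
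\phi(\lambda)=\langle n|e^{\lambda X}|n\rangle=e^{\lambda^2/4}L_n(-\lambda^2/2).
\end{align*}

Laguerre's equation gives $\phi''+\phi'/\lambda=\kappa\phi$ with $\kappa=2n+1+\lambda^2/4$.
Differentiating twice more and using $\langle y^k\rangle=\phi^{(k)}/\phi$, we obtain
\begin{align*}
\langle(y^2-\kappa)^2\rangle=\lambda\langle y\rangle+\frac{3\langle y^2\rangle}{\lambda^2}-\frac{3\langle y\rangle}{\lambda^3}
\leq\lambda\sqrt\kappa+\frac{3\kappa}{\lambda^2}.
\end{align*}
The inequality uses $\langle y\rangle\geq0$ and $\langle y^2\rangle=\kappa-\langle y\rangle/\lambda\leq\kappa$.

The tap contains a binomially distributed number of photons, so $|\alpha|^2$ has mean $n\tau+1$ and variance at most $2n\tau+1$.
Hence $M^{1/3}/2\leq\lambda^2\leq3M^{1/3}$ with probability tending to one, uniformly for $M/2\leq n\leq M$.
On this event, and for large $M$, we have $\kappa\leq3M$ and
\begin{align*}
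\langle(\tilde n-n)^2\rangle=\tfrac14\langle(y^2-\kappa)^2\rangle\leq6M^{2/3}.
\end{align*}
By Chebyshev's inequality, $|\tilde n-n|\leq4M^{1/3}$ with overall probability at least $1/2$ for large $M$.
The network announces a uniformly random integer within $4M^{1/3}$ of $\tilde n$.
It is correct with probability at least $1/(16M^{1/3}+2)$, which exceeds $M^{-1/3}/17$ for large $M$.
This completes the proof of Theorem~2.

\end{document}
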